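\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\p{\mathbb P}
\def\A{\mathbb A}
\def\Fp{\mathbb F_p}
\def\kk{\Bbbk}
\def\fa{\mathcal F}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\pa{\partial}
\def\fol{\mathbb F\mathrm{ol}}
\def\rat{\dashrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Conic singularities and pull-backs]{Foliations of codimension $\ge2$ with a generic conic singularity are pull-backs}
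\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a very general foliation by curves of degree $d\ge2$ on $\p^m$, $m\ge3$. We prove that a foliation on a projective manifold which induces $\G$, or a finite cover of $\G$, on some transverse subvariety is a rational pull-back of $\G$. Hence, in codimension $\ge2$, one conic singularity of very general type forces a foliation to be a pull-back, whatever its other singularities are. This settles the generic case of a problem of Costa e Silva and Lins Neto in these codimensions. An example on $\p^3$ shows that the unrestricted problem has a negative answer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A singular holomorphic foliation $\fa$ of codimension $q$ on a projective manifold $X$ is given locally by integrable, generically decomposable $q$-forms. A rational map $\varphi\colon Y\rat X$ is \emph{generically transverse} to $\fa$ if, for general $y\in Y$, the foliation is regular at $\varphi(y)$ and $T_yY$ maps onto its normal space. In this case $\varphi^*\fa$ is a foliation of codimension $q$ on $Y$. We write $\fol(\Theta;k,n)$ for the space of foliations of dimension $k$ and degree $\Theta$ on $\p^n$.

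Pull-backs of foliations by curves play a central part in the description of these spaces. Pull-backs from $\p^2$ by generic rational maps fill irreducible components, by a theorem of Cerveau, Lins Neto and Edixhoven \cite{CLE}. Linear pull-backs in higher codimension were treated in \cite{CuP}. Costa e Silva and Lins Neto \cite{CL} proved that the foliations $f^*\G$, with $\G\in\fol(d;1,m)$, $d\ge2$, and $f\colon\p^n\rat\p^m$ generic, also fill irreducible components. Further stability results can be found in \cite{Per}.

The proof in \cite{CL} rests on the singularities of $f^*\G$ at the base points of $f$. Let us say that a foliation $\fa$ of codimension $q=m-1$ has a \emph{conic singularity of type} $\G\in\fol(d;1,m)$ at a point $z$ if there are a local $q$-form $\eta$ defining $\fa$ and a germ of submanifold $S\simeq(\C^{m+1},0)$ at $z$ such that the first non-zero jet of $\eta|_S$ defines $\G$ in homogeneous coordinates. It is called \emph{NGK} if moreover $d\eta|_S$ has an isolated zero. The following question is Problem 2 of \cite{CL}.

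\medskip
\noindent\textbf{Problem.} \emph{Does one conic NGK singularity force a foliation on $\p^n$ to be a pull-back?}
\medskip

In \cite[\S4]{CL} this is obtained when a generic map $f$ is already given, all its base points are conic, and one of its fibres consists, away from them, of Kupka points. The difficulty of the problem is to produce a rational map from a germ, with no control on the rest of the singular set.

We call $\G\in\fol(d;1,m)$ \emph{generic} if it lies on no hypersurface of $\fol(d;1,m)$ defined over $\mathbb Q$. Our main result says that a generic foliation by curves is never a transverse section of an algebraic foliation other than its own pull-backs.

\begin{main}\label{A}
Let $\G\in\fol(d;1,m)$ be generic, with $d\ge2$ and $m\ge3$. Let $\fa$ be a foliation of codimension $m-1$ on a projective manifold $X$. Suppose that there are a variety $Y$ of dimension $m$, a rational map $\varphi\colon Y\rat X$ generically transverse to $\fa$, and a dominant map $h\colon Y\rat\p^m$ with $\varphi^*\fa=h^*\G$. Then there is a unique dominant rational map $f\colon X\rat\p^m$ such that $\fa=f^*\G$. Moreover $f\circ\varphi=h$.
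\end{main}

Nothing is assumed about the degree or the singularities of $\fa$, or about the normal bundle of $\varphi(Y)$. The statement is birational, and in this it differs from the cohomological criteria for the triviality of unfoldings and extensions in \cite{GM,PV}. In classical terms, a generic system of ordinary differential equations is not a reduction of a non-trivial integrable Pfaffian system, in the way that the sixth Painlev\'e equation is a reduction of the Garnier systems.

\begin{main}\label{B}
Let $\fa$ be a foliation of codimension $q\ge2$ on a projective manifold $X$. If $\fa$ has a conic singularity of generic type $\G\in\fol(d;1,q+1)$, $d\ge2$, then $\fa=f^*\G$ for a rational map $f\colon X\rat\p^{q+1}$.
\end{main}

In \S\ref{s:4} we deduce that all the generic conic singularities of such a foliation have the same type (compare Problem 3 of \cite{CL}). We also deduce that, in codimension $\ge2$, the general element of an irreducible component of $\fol(\Theta;k,n)$ is a pull-back as soon as one element has a generic conic NGK singularity. Some restriction in the Problem is necessary:

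\begin{main}\label{Cex}
There is a codimension one foliation on $\p^3$ which has a conic NGK singularity of degree $4$ and is not a rational pull-back of a foliation on a surface.
\end{main}

Theorems \ref{A} and \ref{B} are higher codimensional relatives of the alternative conjectured by Cerveau and Lins Neto for codimension one foliations: transversely projective, or pulled back from a surface (see \cite{CLLPT}). Our method needs $q\ge2$ and says nothing about that conjecture.

The proof is by reduction modulo $p$, and it borrows two ideas. The use of the $p$-th powers of tangent vector fields as transverse symmetries, and of the kernel of the $p$-curvature, comes from \cite{Pe,CLLPT,MP}. The fact that the eigenforms of the $p$-curvature of a liftable connection are closed is a case of the Lagrangianity of $p$-supports \cite{Ko,Bi,VdB,Et}. We apply it to the Bott connection along the zeros of the $p$-curvature of $\fa$, and obtain algebraic curves of bounded degree by counting the resulting invariants. Two dimensional foliations are treated in \S\ref{ss:33}, and the general case in \S\ref{ss:34}.

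\section{Preliminaries}

Throughout \S2 and \S3 we have $d\ge2$, $m\ge3$ and $q=m-1$, and $\G\in\fol(d;1,m)$ is generic.

\subsection{Generic foliations by curves}\label{ss:21}
Let $V$ be the space of vector fields on $\A^m$ which are the sum of a polynomial field of degree $\le d$ and of the radial field multiplied by a form of degree $d$. It contains all the fields of degree $\le2$. In each standard chart, $\G$ is defined by some $D\in V$ whose coefficients are algebraically independent over $\mathbb Q$.

Any two generic foliations are conjugate under $\mathrm{Aut}(\C)$. In proving algebraic statements we may therefore assume that $\G$ belongs to a prescribed residual set. By \cite{LS,CP} (see \cite[\S2.1]{CL}), we may assume that $\G$ has no invariant hypersurface, and that its singularities are hyperbolic, each with exactly $m$ separatrices.

A divisorial valuation of a foliated function field is called \emph{transverse} if the corresponding divisor on a smooth model is not invariant. This property is preserved by restriction and by extension in finite field extensions.

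\begin{lemma}\label{l:gen}
The transverse valuations of $\G$ are exactly the prime divisors of $\p^m$. Consequently a birational map between generic foliations is linear. The only birational symmetry of $\G$ is the identity.
\end{lemma}

\begin{proof}
The prime divisors of $\p^m$ are not invariant. Conversely, let $E$ be a non-invariant divisor on a blow-up of $\p^m$. Its image is not a singular point, for the leaves crossing $E$ would give infinitely many separatrices. So a general point of $E$ maps to a regular point of $\G$. There we have $q$ independent local first integrals, and they remain independent on $E$ because $E$ is transverse to the leaves. Thus $E$ is not contracted. It follows that a birational map between generic foliations is an isomorphism in codimension one, hence linear.

The triples formed by a foliation and two distinct singular points make up an irreducible variety. For a general linear field, multiplied by the $(d-1)$-th power of a general linear form, there are two non-degenerate singular points with non-proportional spectra. Hence any two singular points of $\G$ have non-proportional spectra, and a symmetry fixes all of them. They include a projective frame, since the foliation induced by $\sum_{j=0}^m x_j^d\,\pa_{x_j}$ has non-degenerate singularities at the points of the standard frame.
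\end{proof}

\subsection{The algebraic part of a foliation}\label{ss:22}
A foliation is \emph{purely transcendental} if the algebraic curves tangent to it lie in a countable union of proper subvarieties. Every foliation $\fa$ on a projective variety $X$ can be written as $\pi^*\fa_0$, where $\pi\colon X\rat X_0$ is dominant with irreducible general fibre and $\fa_0$ is purely transcendental. The map $\pi$ is birationally unique \cite[\S2]{LPT}. The foliation by its fibres is the \emph{algebraic part} of $\fa$.

\subsection{Reduction modulo $p$}\label{ss:23}
Finitely many complex varieties, maps and vector fields, among them $D$, are defined over a finitely generated ring $R\subset\C$ which is smooth over $\Z$. A \emph{reduction} of these data is their fibre over a point of $\Spec R$ with values in $\kk=\overline{\mathbb F}_p$. It lifts to the ring $W_2(\kk)$ of Witt vectors of length two. The coefficients of $D$ define a dominant map from $\Spec R$ to the affine space $V$ over $\Z$. Hence, for large $p$, we can choose the reduction so that $D$ falls into any prescribed dense open subset of $V_\kk$.

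The prime $p$ is always large. The constants in $O(\cdot)$ depend on the data in characteristic zero, and not on $p$ or on the reduction. We use two standard bounds for an irreducible subvariety $W$ of affine space, of dimension $e$.
\begin{itemize}
\item[(B1)] The $i$-dimensional components of the zero set in $W$ of any family of polynomials of degree $\le t$ have total degree $\le t^{e-i}\deg W$.
\item[(B2)] The polynomials of degree $\le t$ restrict on $W$ to a space of dimension $\le t^e\deg W+e$.
\end{itemize}

\subsection{The zeros of the $p$-curvature}\label{ss:24}
Let $U$ be a smooth closed subvariety of an affine space, with \'etale coordinates $x$, $y=(y_1,\dots,y_q)$, $u$, and with commuting regular vector fields
\begin{equation}\label{e:xi}
\xi=\pa_x+\sum a_i\,\pa_{y_i},\qquad \zeta=\pa_u+\sum b_i\,\pa_{y_i}.
\end{equation}
We also allow $u$ and $\zeta$ to be absent. The basic example of this is $U=\{D(x)\ne0\}\subset\A^m$ with $\xi=D/D(x)$.

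After reduction, $\xi^p$ is a derivation which kills $x$ and $u$. Write
\[
\xi^p=\sum A_i\,\pa_{y_i},\qquad \Lambda=(\pa A_i/\pa y_j).
\]
The $A_i$ and the entries of $\Lambda$ are polynomials of degree $O(p)$. Let $\Delta\subset\{A=0\}$ be the open subset where $\Lambda$ is invertible and has simple eigenvalues and non-zero trace. Then $\Delta$ is smooth, with \'etale coordinates $x,u$. By (B1) its degree is $O(p^q)$. For a function $g$ on $\Delta$, let $g^{[p]}$ be the coefficient of $T^p$ in the Taylor expansion of $g(x+T,u)$. We define regular functions on $\Delta$ by
\[
I_0=\frac{\tr\Lambda^2}{(\tr\Lambda)^2},\qquad I_{j+1}=\frac{I_j^{[p]}}{\tr\Lambda},
\]
and set $\Phi=(I_0,\dots,I_m)\colon\Delta\to\A^{m+1}$.

\begin{lemma}\label{l:deg}
Let $\Sigma$ be an irreducible component of $\Delta$.
\begin{itemize}
\item[(a)] The fields $\xi,\zeta$ are tangent to $\Sigma$. In $\kk(\Sigma)$ we have $\tr\Lambda=s^p$ and $I_j=g_j^p$, with $g_{j+1}=s^{-1}\pa_xg_j$.
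\item[(b)] On $\Sigma$, the functions $I_0,\dots,I_m$ are quotients of polynomials of degree $O(p)$.
\item[(c)] If $\Phi(\Sigma)$ is a curve, and the general fibre of $\Phi|_\Sigma$, with its reduced structure, has degree $e$, then $e\deg\Phi(\Sigma)=O(\deg\Sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a_y,b_y$ be the Jacobian matrices of $a,b$ with respect to $y$. Since $\xi^p$ commutes with $\xi$ and $\zeta$, we have $\xi(A)=a_yA$ and $\zeta(A)=b_yA$. So $\xi,\zeta$ are tangent to $\Sigma$, where they induce $\pa_x,\pa_u$. The brackets with $\xi$ and $\zeta$ act on the fields $\sum w_i\pa_{y_i}$ along $\Sigma$ by the commuting operators
\[
\nabla_x=\pa_x-a_y,\qquad\nabla_u=\pa_u-b_y .
\]
This is the Bott connection. The operator $\nabla_x^p$ is the bracket with $\xi^p$, that is,
\begin{equation}\label{e:bott}
\nabla_x^p=-\Lambda .
\end{equation}
Thus $\Lambda$ commutes with $\nabla$. The coefficients of its characteristic polynomial have zero differential, so they are $p$-th powers. Finally $(g^p)^{[p]}=(\pa_xg)^p$.

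(b) Let $z$ denote the ambient coordinates. Modulo $T^{p+1}$, their Taylor expansion is $\tilde z(T)+z^{[p]}T^p$, where $\tilde z(T)=\sum_{i<p}\xi^i(z)T^i/i!$ and $\xi^i(z)$ has degree $O(i+1)$. If $P$ has degree $O(p)$, so has the coefficient $P^\sharp$ of $T^p$ in $P(\tilde z(T))$, and
\[
P^{[p]}=P^\sharp+dP\cdot z^{[p]}.
\]
The left side vanishes when $P$ is $x$, $u$, some $A_i$, or an equation of $U$. The differentials of these polynomials span the ambient cotangent space along $\Sigma$. By Cramer's rule, $z^{[p]}$, and hence every $P^{[p]}$, is a quotient of polynomials of degree $O(p)$. If $I_j=P/Q$ on $\Sigma$, then $I_j^{[p]}=(P^{[p]}-I_jQ^{[p]})/Q$, because $I_j$ is a $p$-th power. We conclude by induction on $j$.

(c) A general affine function $\ell$ vanishes at $\deg\Phi(\Sigma)$ general points of $\Phi(\Sigma)$. Since $\ell\circ\Phi$ is a $p$-th power, it vanishes to order $\ge p$ on the corresponding fibres. By (b) its divisor of zeros has degree $O(p\deg\Sigma)$.
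\end{proof}

\noindent\textbf{Notation.} For $\xi=D/D(x)$ we denote the curve $\Delta$ by $\Delta(D)$. We let $H_D(t)$ be the dimension of the space of functions on $\Delta(D)$ which are polynomials of degree $\le t$ in $I_0,\dots,I_m$.

\begin{rem}\label{r:intr}
The matrix $\Lambda$ is the linear part of $\xi^p$, viewed as a section of the normal bundle. If $\xi$ is replaced by $r\xi$, then $\Lambda$ becomes $r^p\Lambda$ and $s^{-1}\xi$ does not change. Hence $\Delta(D)$ and $\Phi$ are preserved by \'etale correspondences of $\{D(x)\ne0\}$ which preserve the foliation.
\end{rem}

\begin{proposition}\label{p:gen}
There are $\kappa>0$ and integers $t_p$, with $t_p\to\infty$ and $t_p/p\to0$, such that for large $p$ a general $D\in V_\kk$ has the following properties.
\begin{itemize}
\item[(a)] The fields $D,D^p,\dots,D^{p^q}$ are independent over $\kk(\A^m)$.
\item[(b)] $D\wedge D^p$ does not vanish on any hypersurface.
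\item[(c)] Every polynomial $J\ne0$ with $D(J)=\Div(D)\,J$ has degree $\ge p^q$.
\item[(d)] $H_D(t_p)\ge\kappa\,t_p\,p^q$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of (a), (b) and (c)]
Property (a) is open, and it holds for $\sum\lambda_jz_j\pa_{z_j}$ when the $\lambda_j$ are independent over $\Fp$.

For (b), regard the components of $D\wedge D^p$ as polynomials on $V\times\A^m$. A common factor is homogeneous in $D$. On diagonal linear fields the components are $z_iz_j\lambda_i\lambda_j(\lambda_j^{p-1}-\lambda_i^{p-1})$, and these have no common factor because $m\ge3$. So the factor restricts to a non-zero constant. It therefore has degree zero in $D$ and is constant.

Property (c) is open, so one example suffices. Take coordinates $x_1,\dots,x_q,w$ and scalars $\lambda_1,\dots,\lambda_q$ independent over $\Fp$. Put $\lambda=\sum\lambda_j$, $\ell=\sum x_j$, $D'=\sum\lambda_jx_j\pa_{x_j}$ and $D=D'+(\ell w+1)\pa_w$. For $J=\sum_{i\le n}J_i(x)w^i$ with $J_n\ne0$, the equation reads
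\[
\bigl(D'+(i-1)\ell-\lambda\bigr)J_i=-(i+1)J_{i+1}.
\]
For $i=n$, the terms of top degree give $n\equiv1\pmod p$. Then $D'J_n=\lambda J_n$, so $J_n=x_1\cdots x_q\,G(x_1^p,\dots,x_q^p)$. For $i=n-1$ we get $(D'-\ell-\lambda)J_{n-1}=-J_n$.

The operators $\tau_j=\lambda_jx_j\pa_{x_j}-x_j$ commute and satisfy $\lambda_j^{p-1}\tau_j-\tau_j^p=x_j^p$. The map $P\mapsto P(\tau)\cdot1$ is a linear bijection $\kk[T_1,\dots,T_q]\to\kk[x]$ which preserves degrees. Through it, the last equation says that $\sum T_j-\lambda$ divides $T_1\cdots T_q\,\tilde G$, where $\tilde G=G\bigl((\lambda_j^{p-1}T_j-T_j^p)_j\bigr)$. So it divides $\tilde G$. But $\tilde G$ is invariant under the translations $T_j\mapsto T_j+\lambda_j$. Hence it has $p^q$ distinct linear factors, and $\deg J\ge p^q$.
\end{proof}

\subsection{A quadratic example}\label{ss:25}
In this section we prove Proposition \ref{p:gen}(d).

The definitions of $\Delta$, $\Phi$ and $H$ make sense for any $q$-tuple of functions $A$ on an open subset of $\A^m$, and $H$ does not change if $A$ is multiplied by a non-zero constant. In a family of such tuples, $H(t)$ is lower semicontinuous. Indeed, the curves $\Delta$ form a smooth family on which the $I_j$ are regular. The independence of $n$ monomials in the $I_j$ is expressed by the non-vanishing of a determinant at some point of the $n$-th fibre power of this family, and smooth maps are open. So it suffices to find $D_\varepsilon=D_0+\varepsilon Q\in V_\kk$, with $A_\varepsilon=\varepsilon A'+O(\varepsilon^2)$, such that the tuple $A'$ satisfies the inequality in (d).

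\medskip
\noindent\emph{The vector field.} Denote the coordinates by $z_0=x,z_1,\dots,z_q$, with indices read modulo $m$. Put $N=\lfloor p^{1/m^2}\rfloor$, and in $\Fp$ set
\[
\mu_j=N^{-j}\quad(0\le j\le q),\qquad\gamma_j=\mu_{j-1}/\mu_j.
\]
The $\mu_j$ are distinct, and
\begin{equation}\label{e:mu}
\mu_j^m\ne1\quad(1\le j\le q),\qquad \sum\gamma_j\ne2,
\end{equation}
because the integers $N^{jm}-1$ and $qN^m-2N^q+1$ lie strictly between $0$ and $p$. Define $k_j\in\{1,\dots,p-2\}$ by $\mu_j+k_j\mu_{j-1}=0$. Let $\chi_j=1-1/z_j$ and $E_j=z_j(z_j-1)\pa_{z_j}=\chi_j\pa_{\chi_j}$. For general $\nu\in\kk^m$ consider the quadratic fields
\[
D_0=\sum\mu_jE_j,\qquad Q=\sum\Bigl(\nu_j^p+\frac{z_{j-1}}{z_j}\Bigr)E_j .
\]
We have $D_0^p=D_0$, and $D_\varepsilon^p-D_\varepsilon\equiv-\varepsilon Q_0\pmod{\varepsilon^2}$. Here $Q_0=Q-\mathrm{ad}_{D_0}^{p-1}Q$ is the component of $Q$ in the kernel of $\mathrm{ad}_{D_0}$. From $z_{j-1}/z_j=z_{j-1}^p(1-\chi_j)\sum_{i<p}\chi_{j-1}^i$ we obtain
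\[
Q_0=\sum(\nu_j^p+z_{j-1}^p-R_j)E_j,\qquad R_j=z_{j-1}^p\,\chi_j\chi_{j-1}^{k_j}.
\]
The tuple $A'$ represents the class of $-D_0(x)^{-p}Q_0$ modulo $D_0$. The forms $\omega_j=d\chi_j/(\mu_j\chi_j)$ are dual to the fields $\mu_jE_j$, and $dR_j=\mu_jR_j(\omega_j-\omega_{j-1})$. So at a zero of $A'$, the matrix $D_0(x)^p\Lambda$ is conjugate to the endomorphism
\[
(v_j)\longmapsto\bigl(R_j(v_j-v_{j-1})\bigr)\quad\text{of}\quad\kk^m/\kk(1,\dots,1).
\]
Its characteristic polynomial is $\sum_{i=0}^q(-1)^ie_i(R)T^{q-i}$, where the $e_i$ are the elementary symmetric functions of $m$ variables.

\medskip
\noindent\emph{The curve.} On $\A^{m+1}$, with coordinates $(z,\sigma)$, put
\[
\rho_j=\nu_j+z_{j-1}-\mu_j\sigma,\qquad w_j=\rho_j/z_{j-1}.
\]
Let $\Gamma$ be the subset of $\{z_j\ne0,1,\ \rho_j\ne0\text{ for all }j\}$ defined by
\begin{equation}\label{e:Gamma}
\chi_j\chi_{j-1}^{k_j}=w_j^p,\qquad 0\le j\le q.
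\end{equation}
On $\Gamma$ we have $R_j=\rho_j^p$ and $Q_0=\sigma^pD_0$, so $\Gamma$ projects into $\{A'=0\}$.

The point of the example is that $\Gamma$ has equations of degree $o(p)$. Let $n^0=(1,N,\dots,N^q)$ and $L=\Z n^0+p\Z^m$. For $n\in L$ the numbers $b_j(n)=(n_j+k_{j+1}n_{j+1})/p$ are integers, and on $\Gamma$ we have
\begin{equation}\label{e:low}
w^n=\chi^{b(n)},
\end{equation}
as one sees by taking $p$-th powers. A non-zero integer vector orthogonal to $n^0$ modulo $p$ has an entry of size $\ge N$, since $N^m\le p$. Thus the non-zero vectors of the dual lattice of $L$ have length $\ge N/p$. By Mahler's transference theorem \cite[Ch.~VIII]{Ca}, $L$ has a basis of vectors of length $O(t)$, where $t=\lceil p/N\rceil$. For this basis, (\ref{e:low}) gives $m$ polynomial equations of degree $O(t)$ which define $\Gamma$.

The logarithmic differentials of these equations span the same space as those attached to the generators of $L$ given above. Up to constants, the latter are
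\[
\omega_j-\omega_{j-1}\qquad\text{and}\qquad\sum\mu_j^{-1}\frac{dw_j}{w_j}-\sum b_j(n^0)\mu_j\omega_j .
\]
The coefficient of $d\sigma$ in the last form is $-\sum1/\rho_j$. So, where $e_q(\rho)\ne0$, the $m$ equations have independent differentials. There $\Gamma$ is a smooth curve, tangent to the rational vector field $\D$ on $\A^{m+1}$ determined by
\begin{equation}\label{e:D}
\D z_j=\mu_jz_j(z_j-1),\qquad\sum\mu_j^{-1}\frac{\D\rho_j}{\rho_j}=\beta+\sum\gamma_j(z_{j-1}-1),
\end{equation}
where $\beta=\sum b_j(n^0)\mu_j$. Define rational functions of degree $O(1)$ on $\A^{m+1}$ by
\[
g_0=\frac{\sum\rho_j^2}{e_1(\rho)^2},\qquad g_{i+1}=\frac{\D g_i}{e_1(\rho)}.
\]
By our description of $\Lambda$, the function $I_i$ attached to $A'$ pulls back to $g_i^p$ on the part of $\Gamma$ lying over $\Delta$.

\begin{claim}\label{c:deg}
The one dimensional components of $\Gamma$ have total degree $\ge p^q-1$.
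\end{claim}

\begin{claim}\label{c:ind}
The functions $g_0,\dots,g_m$ are algebraically independent on $\A^{m+1}$.
\end{claim}

Let us first deduce (d) from the two claims. By Claim \ref{c:ind} and elimination, each coordinate of $\A^{m+1}$ satisfies a non-trivial equation over $\kk[g]=\kk[g_0,\dots,g_m]$ of total degree $O(1)$. Let $P(g)$ be the product of the leading coefficients. The products of the coordinates by $P(g)$ satisfy monic equations of degree $O(1)$. Hence there are $O(1)$ functions $M_l$ such that, for all $n\ge1$,
\begin{equation}\label{e:mod}
P(g)^n\,\kk[z,\sigma]_{\le n}\subset\sum_lM_l\,\kk[g]_{\le O(n)}.
\end{equation}
Choose a hypersurface $\Xi$ of degree $O(1)$ outside which the $g_i$ are regular and the following functions do not vanish: $z_j$, $z_j-1$, $\rho_j$, $e_1(\rho)$, $e_q(\rho)$, $P(g)$, and the discriminant of $\sum_{i\le q}(-1)^ie_i(\rho)T^{q-i}$. Then $\Gamma\setminus\Xi$ lies over $\Delta$. By (B1), the one dimensional components of $\Gamma$ inside $\Xi$ have total degree $O(t^q)=o(p^q)$. So $\Gamma\setminus\Xi$ has degree $\ge p^q/2$, and $t$ general hyperplanes cut on it a set $Z$ of at least $tp^q/2$ points.

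The points of $Z$ are simple common zeros of $m+1$ polynomials $P_i$ of degree $O(t)$. For $a,a'\in\A^{m+1}$ write $P_i(a)-P_i(a')=\sum_jP_{ij}(a,a')(a_j-a'_j)$. On $Z\times Z$, the polynomial $\det(P_{ij})$ vanishes exactly off the diagonal. Hence every function on $Z$ is the restriction of a polynomial of degree $O(t)$. By (\ref{e:mod}), there is a constant integer $C$ such that $\kk[g]_{\le Ct}$ restricts on $Z$ to a space of dimension $\ge\#Z/C$. This proves (d), with $t_p=Ct$.

\begin{proof}[Proof of Claim \ref{c:deg}]
Put $\delta_j=\nu_j-\mu_j\sigma$, so that $w_j=1+\delta_j(1-\chi_{j-1})$. It is enough to show that, for general $\delta\in\kk^m$, the system (\ref{e:Gamma}) has $p^q-1$ solutions with all $\chi_j\ne0,1$.

The system reads $\chi_j=\phi_j(\chi_{j-1})$, where $\phi_j$ is a rational function of degree $p$. It fixes $1$ and has poles at $0$ and $\infty$, the latter of order $p-k_j\ge2$. Use the equations $j=1,\dots,q$ to express $\chi_1,\dots,\chi_q$ in terms of $\chi_0$. Put $\phi=\phi_0\circ\phi_q\circ\dots\circ\phi_1$ and $\psi=w^{n^0}/\chi^{b(n^0)}$. Then $\psi^p=\phi(\chi_0)/\chi_0$. So $\psi$ has degree $p^q$, with poles at $0$ and $\infty$. The roots of $\psi=1$ correspond to the solutions in $(\kk^*)^m$. If one $\chi_j$ equals $1$, then all do. It remains to see that the roots are simple.

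As forms in $\chi_0$, all the $\omega_j$ are equal. Therefore
\[
\frac{d\psi}\psi=-\Psi\,\omega_0,\qquad\Psi=\beta+\sum\gamma_j\frac{\delta_j\chi_{j-1}}{w_j}.
\]
At the root $\chi_0=1$ we have $\Psi=\beta+\sum\gamma_j\delta_j\ne0$. The pairs $(\delta,\chi)$ which solve (\ref{e:Gamma}) with all $\chi_j\ne0,1$ form an irreducible variety of dimension $m$, since $\chi$ determines $w_j^p$, and $\delta_j=(w_j-1)/(1-\chi_{j-1})$. On this variety $\Psi^p$ is a rational function of $\chi$. Exactly one of its terms has a pole along $\chi_0=1$. Hence $\Psi\not\equiv0$, and its zeros miss the fibre over a general $\delta$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c:ind}]
Fix an index $i$ and $e\in\{0,1\}$. Let $o$ be the point where $\rho_i=0$ and all $z_j=e$. The values $\rho_j(o)$, $j\ne i$, are general. By (\ref{e:D}), $\D$ is regular and vanishes at $o$. In the coordinates $(z_0-e,\dots,z_q-e,\rho_i)$ its linear part is
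\[
(2e-1)\operatorname{diag}(\mu_0,\dots,\mu_q,\beta_e\mu_i),\qquad\beta_1=\beta,\quad\beta_0=\sum\gamma_j-\beta .
\]
By (\ref{e:mu}) we can choose $e$ with $\beta_e\ne1$. Multiplication by $\beta_e$ does not permute the $\mu_j$. Otherwise we would have $\beta_e^m=1$ and $\beta_e=\mu_j$ for some $j\ne0$, against (\ref{e:mu}). So we can choose $i$ such that the $m+1$ eigenvalues are distinct.

We have $\pa g_0/\pa\rho_j=2(\rho_je_1-\sum\rho_l^2)/e_1^3$. On the hyperplane $\rho_i=0$ these $m$ functions are linearly independent over $\kk$, because there $e_1$ does not divide $\sum\rho_l^2$. This uses $q\ge2$. Each of our $m+1$ coordinate directions moves $\rho$ by a non-zero vector which does not depend on $\nu$. Hence, for general $\nu$, no component of $dg_0(o)$ vanishes. The covectors $dg_0(o),\dots,dg_m(o)$ arise from $dg_0(o)$ by iterating the linear part of $\D/e_1$. They are independent, by Vandermonde's determinant.
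\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection{Plan of the proof}
We have to find algebraic subvarieties of codimension one in the leaves of $\fa$. Suppose that $\fa$ has dimension two. Modulo $p$, the curve $\Delta(D)$ extends to algebraic leaves $\Sigma$ of $\fa$, of total degree $O(p^q)$. We show that the $p$-th roots $g_j$ of the components of $\Phi$ are all killed by one derivation of $\kk(\Sigma)$. Because of this inseparability, the surfaces among the $\Phi(\Sigma)$ have total degree only $O(p^{q-1})$. This is too small to account for Proposition \ref{p:gen}(d). So many of the $\Sigma$ are mapped onto curves, with fibres of degree bounded independently of $p$, and such curves persist in characteristic zero.

Before that, in \S\ref{ss:32}, we prove the rigidity statement which will identify the base of the resulting fibration.

\subsection{Correspondences of a generic foliation}\label{ss:32}

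\begin{proposition}\label{p:rig}
Let $h_1,h_2\colon Z\rat\p^m$ be dominant maps from an irreducible variety. If $h_1^*\G=h_2^*\G$, then $h_1=h_2$.
\end{proposition}

\begin{proof}
Cutting by general hyperplanes, we may assume $\dim Z=m$. Call \emph{correspondence} an irreducible $m$-dimensional subvariety of $\p^m\times\p^m$ which dominates both factors and on which the two pull-backs of $\G$ agree. We must show that the diagonal is the only one.

Take finitely many correspondences, of total degree $e$ over the first factor. Outside a hypersurface $\Xi\subset\A^m$, they attach to each point $e$ distinct points of $\{D(x)\ne0\}$, and they are \'etale over both factors. Choose a reduction where this remains true and $D$ is as in Proposition \ref{p:gen}. By (B1), the components of $\Delta(D)$ inside $\Xi$ have total degree $O(p^{q-1}\deg\Xi)$. If a curve is the image by $\Phi$ of another component, then its general point has at least $e$ preimages in $\Delta(D)$, by Remark \ref{r:intr}. At most $O(p^q)$ components are contracted. Lemma \ref{l:deg}(c) and (B2) give
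\[
\kappa\,t_p\,p^q\le H_D(t_p)\le C\bigl(t_p\,p^q/e+t_p\,p^{q-1}\deg\Xi+p^q\bigr),
\]
where $C$ depends only on $m$ and $d$. Letting $p\to\infty$, we get $e\le C/\kappa$.

So there are finitely many correspondences. Their union is stable under transposition and composition, and so it is generically a finite equivalence relation. Let $K'\subset K=\C(\p^m)$ be the function field of the quotient. The foliation $\G$ descends to $K'$, and we have to prove that $K'=K$.

We claim that every prime divisor $E$ of $\p^m$ is unramified over $K'$. Work in a standard chart which meets $E$. Choose $x',y'_1,\dots,y'_q\in K'$ such that $x'$ is a uniformizer of the valuation induced on $K'$, and the $y_i'$ give a transcendence basis of its residue field. This valuation is transverse, so the foliation is generated by a field $\xi'=\pa_{x'}+\sum a'_i\pa_{y'_i}$ which is regular for it. The fields $\pa_{y_i'}$ are tangent to $x'=0$, so they lift to fields regular along $E$. Write $D=r\xi'$, with $r=D(x')$. Modulo $p$ we have
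\[
D\wedge D^p=r^p\,D\wedge\sum\xi'^{\,p}(y_i')\,\pa_{y'_i}.
\]
If $E$ were ramified, $r$ would vanish on $E$. This contradicts Proposition \ref{p:gen}(b), and the claim is proved.

Let $K''$ be the Galois closure of $K/K'$, and consider a valuation of $K''$ above a prime divisor of $\p^m$. All its conjugates are transverse. By Lemma \ref{l:gen} they all lie above prime divisors of $\p^m$, which are unramified over $K'$. So the inertia group fixes every conjugate of $K$, and is trivial. By purity, the normalization of $\p^m$ in $K''$ is \'etale over $\p^m$. Hence $K''=K$. The Galois group of $K/K'$ consists of birational symmetries of $\G$, so it is trivial by Lemma \ref{l:gen}.
\end{proof}

\subsection{The case of two dimensional foliations}\label{ss:33}

\begin{proposition}\label{p:two}
Let $\fa$ be a two dimensional foliation on an irreducible variety $X$ of dimension $m+1$. Let $Y\subset X$ be a prime divisor, at whose general point $X$ is smooth and $\fa$ is regular and transverse to $Y$. If $\fa|_Y=h^*\G$ for a dominant map $h\colon Y\rat\p^m$, then $\fa$ is not purely transcendental.
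\end{proposition}

Extend the affine components of $h$ to rational functions $x,y_1,\dots,y_q$ on $X$, and let $u$ be an equation of $Y$ at its generic point. On a suitable affine open set $U$ which meets $Y$, these functions are \'etale coordinates and $\fa$ is generated by fields $\xi,\zeta$ as in (\ref{e:xi}). We replace $Y$ by $Y\cap U$. After shrinking $U$, we have $Y=\{u=0\}$, the function $D(x)$ is invertible on $Y$, and $\xi|_Y$ is the lift of $D/D(x)$. The \'etale map $h\colon Y\to\A^m$ covers the complement of a hypersurface $\Xi$.

We work with a reduction for which $D$ is as in Proposition \ref{p:gen}. From now on $\Delta\subset U$ is the surface defined in \S\ref{ss:24}.

\begin{lemma}\label{l:rank}
There is a rational function $c$ on $U$, regular along $\Delta$, such that $\zeta^p=c^p\xi^p$.
\end{lemma}

\begin{proof}
Put $\xi_j=\xi^{p^j}$ and $\zeta_j=\zeta^{p^j}$. All these fields commute. On $Y$, the fields $\xi,\xi_1,\dots,\xi_j$ have the same span as $D,D^p,\dots,D^{p^j}$. By Proposition \ref{p:gen}(a), $\xi_1,\dots,\xi_q$ are therefore independent on $Y$, and hence on $U$. Write $\zeta_1=\sum_{j=1}^q\epsilon_j\xi_j$. The $\epsilon_j$ are killed by $\xi,\zeta,\xi_1,\dots,\xi_q$, so they are $p$-th powers.

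Suppose that the last non-zero coefficient is $\epsilon_l$, with $l\ge2$. Since $\zeta_{i+1}=\sum_j\epsilon_j^{p^i}\xi_{j+i}$, we have
\[
\xi_1\wedge\dots\wedge\xi_{l-1}\wedge\zeta_1\wedge\dots\wedge\zeta_{q-l+1}=J\,\pa_{y_1}\wedge\dots\wedge\pa_{y_q}\ne0 .
\]
All indices on the left are $\le q-1$, so $J$ is a polynomial of degree $O(p^{q-1})$. The left side commutes with $\xi$, so $\xi(J)=\Div(\xi)J$. Write $J=u^nJ'$ with $J'|_Y\ne0$. Then $J'|_Y$ satisfies the same equation, and its divisor on $Y$ has degree $O(p^{q-1})$ by B\'ezout's theorem.

Let $J_1$ be obtained from $\det(D,D^p,\dots,D^{p^q})$ by removing its largest $p$-th power factor. Both $J_1$ and $D(x)J'|_Y$ solve the equation of Proposition \ref{p:gen}(c). Their quotient on $Y$ is killed by $\xi$, hence by all the $\xi_j$, so it is a $p$-th power. The multiplicities of $J_1$ are $<p$, and $h$ is \'etale. Thus the divisor of $J'|_Y$ dominates that of $J_1\circ h$. The components of $\Xi$ contribute $O(p)$ to $\deg J_1$. Hence $\deg J_1=O(p^{q-1})$, which contradicts Proposition \ref{p:gen}(c).

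So $\zeta^p=c^p\xi^p$. The functions $c^pA_1$ and $c^pA_2$ are regular, and $A_1,A_2$ are coprime at the points of $\Delta$. Hence $c$ is regular there.
\end{proof}

The next lemma is where we use that $\fa$ lifts modulo $p^2$. For its rank one step compare \cite[Lemma 2.3]{Et}.

\begin{lemma}\label{l:int}
On each component $\Sigma$ of $\Delta$, the derivation $v=\pa_u-c\,\pa_x$ kills $g_0,\dots,g_m$.
\end{lemma}

\begin{proof}
Let $K$ be the splitting field of $\Lambda$ over $\kk(\Sigma)$. It is a finite separable extension of $\kk(x,u)$. By (\ref{e:bott}) and Lemma \ref{l:rank}, $\nabla_x^p=-\Lambda$ and $\nabla_u^p=-c^p\Lambda$. The eigenvalues of $\Lambda$ have zero differential, so we can write them as $s_1^p,\dots,s_q^p$. The eigenlines are preserved by $\nabla$. In a basis of eigenvectors, $\nabla=d-\operatorname{diag}(\theta_1,\dots,\theta_q)$, with $\theta_i$ closed. Let $\mathrm C$ be the Cartier operator. The formula $(\pa-a)^p=-a^p-\pa^{p-1}a$, for $\pa=\pa_x$ or $\pa_u$, gives
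\begin{equation}\label{e:alpha}
\theta_i-\mathrm C\theta_i=s_i\,(dx+c\,du).
\end{equation}
We show that $\mathrm C\theta_i$ is closed.

Let $\tilde K$ be the finite \'etale algebra over $W_2(\kk)[x,u]_{(p)}$ which lifts $K$. Since the coordinates are \'etale, each lift $\tilde y\in\tilde K^q$ of $y|_\Sigma$ defines a $\tilde K$-point of the lift of $U$. At this point write
\[
\pa_x\tilde y-a=p\,e_x,\qquad\pa_u\tilde y-b=p\,e_u,\qquad e_x,e_u\in K^q.
\]
The identity $[\xi,\zeta]=0$ holds modulo $p^2$, and it gives $\nabla_xe_u=\nabla_ue_x$. Replacing $\tilde y$ by $\tilde y+pw$ adds $\nabla_xw$ to $e_x$. Now $\nabla_x$ is bijective, by (\ref{e:bott}). So we can arrange that $e_x=0$, and then $e_u=0$. For this lift, the connection $d-a_y\,dx-b_y\,du$ on $\tilde K^q$ is flat. Write it as $d-(\tilde\theta_{ij})$ in a lift of the basis of eigenvectors. The entries off the diagonal are divisible by $p$, so $d\tilde\theta_{ii}=\sum_j\tilde\theta_{ij}\wedge\tilde\theta_{ji}=0$.

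Expand $\tilde\theta_{ii}$ at a general point, taken as the origin:
\[
\tilde\theta_{ii}=\sum_{l,n}x^lu^n\Bigl(\alpha_{l,n}\frac{dx}x+\alpha'_{l,n}\frac{du}u\Bigr).
\]
Closedness says that $n\alpha_{l,n}=l\alpha'_{l,n}$ in $W_2(\kk)$. Hence $n\alpha_{pl,pn}\equiv l\alpha'_{pl,pn}\pmod p$, which says that $\mathrm C\theta_i$ is closed.

Thus the forms (\ref{e:alpha}) are closed, that is, $v(s_i)=s_i\,\pa_xc$. Since $s=\sum s_i$, the derivation $v$ kills $g_0=\sum s_i^2/s^2$. Moreover $[v,\pa_x]=(\pa_xc)\,\pa_x$, so $v$ commutes with $s^{-1}\pa_x$. Therefore it kills all the $g_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:two}]
Suppose that $\fa$ is purely transcendental, and fix an integer $M$. The points of $U$ which lie on an irreducible curve of degree $\le M$ tangent to $\fa$ form a constructible set over $\Spec R$. It is not dense in characteristic zero. After shrinking $\Spec R$, it is contained in a hypersurface $\Xi_M\subset U$ in every reduction, of degree bounded in terms of $M$.

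Put $t=t_p$. We bound $H_D(t)$ from above by means of (B2). The components of $\Delta(D)$ inside $\Xi$ have total degree $O(p^{q-1})$. By Lemma \ref{l:deg}(c) they contribute $O(tp^{q-1})$. Every other component is dominated by a curve in $Y\cap\Sigma$, for some component $\Sigma$ of $\Delta$, and its image lies in the closure of $\Phi(\Sigma)$. Recall that $\sum\deg\Sigma=O(p^q)$. There are four cases.

\begin{enumerate}
\item \emph{$\Phi(\Sigma)$ is a point.} These components contribute $O(p^q)$.

\item \emph{$\Phi(\Sigma)$ is a surface.} By Lemma \ref{l:int}, $\kk(g_0,\dots,g_m)$ has index $\ge p$ in $\kk(\Sigma)$. So $\kk(I_0,\dots,I_m)$, which is its subfield of $p$-th powers, has index $\ge p^3$. By Lemma \ref{l:deg}(b) and (B1),
\[
p^3\deg\Phi(\Sigma)=O(p^2\deg\Sigma).
\]
These components contribute $O(t^2p^{q-1})$.

\item \emph{$\Phi(\Sigma)$ is a curve and $\Sigma\subset\Xi_M$.} By (B1) and Lemma \ref{l:deg}(c), these components contribute $O(tp^{q-1}\deg\Xi_M)$.

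\item \emph{$\Phi(\Sigma)$ is a curve and $\Sigma\not\subset\Xi_M$.} Every curve in $\Sigma$ is tangent to $\fa$, by Lemma \ref{l:deg}(a). So the general fibre of $\Phi|_\Sigma$ has degree $>M$. By Lemma \ref{l:deg}(c), these components contribute $O(tp^q/M)$.
\end{enumerate}

Divide by $tp^q$ and apply Proposition \ref{p:gen}(d). We obtain
\[
\kappa\le C\Bigl(\frac1{t_p}+\frac{t_p}p+\frac{1+\deg\Xi_M}p+\frac1M\Bigr),
\]
with $C$ independent of $p$ and $M$. Letting $p\to\infty$ and then $M\to\infty$, we reach a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{A}}\label{ss:34}
Replace $X$ by $X\times Y$, the foliation by its pull-back, and $\varphi$ by its graph. This does not change the variety $X_0$ of \S\ref{ss:22}, and the map $f$ will be found through $X_0$. So we may assume that $Y\subset X$. Let $k$ be the dimension of $\fa$, so that $Y$ has codimension $k-1$. Write $\fa=\pi^*\fa_0$ as in \S\ref{ss:22}.

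We first show that $\dim X_0\le m$. Otherwise, let $X'$ be the intersection of $k-2$ very general hypersurfaces of large degree containing $Y$. By Bertini's theorem, $X'$ is irreducible of dimension $m+1$ and smooth at the general point of $Y$. It passes through a very general point of $X$ with a general tangent space. Hence $\pi|_{X'}$ is generically finite onto its image, and this image contains a very general point of $X_0$. So $\fa|_{X'}$ is purely transcendental, which contradicts Proposition \ref{p:two}.

Thus the algebraic part $\mathcal H$ has codimension $\le1$ in $\fa$. We claim that it is regular and transverse to $Y$ at the general point of $Y$. Choose coordinates $x,y,u_1,\dots,u_{k-1}$ as in \S\ref{ss:33}, with $Y=\{u=0\}$. Then $\fa$ is generated by commuting fields $\xi=\pa_x+\cdots$ and $\zeta_i=\pa_{u_i}+\cdots$, where the dots are combinations of the $\pa_{y_j}$. Being tangent to a fibration, $\mathcal H$ is closed under $p$-th powers after reduction. By Proposition \ref{p:gen}(a), $\xi^p$ does not vanish on $Y$, and in particular is not tangent to $\fa$. So $\xi$ is not tangent to $\mathcal H$, and $\mathcal H$ is generated by fields $\zeta_i-c_i\xi$. Taking $p$-th powers gives $\zeta_i^p=c_i^p\xi^p$. Hence the polar divisor of $c_i$ does not contain $Y$ in these reductions, nor therefore in characteristic zero. This proves the claim.

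Near a general point of $Y$, the leaves of $\mathcal H$ are the fibres of a holomorphic retraction onto $Y$, and the functions in $\C(X_0)$ factor through it. So $\pi$ restricts to a dominant, generically finite map $\pi_Y\colon Y\rat X_0$, with $\pi_Y^*\fa_0=h^*\G$. Let $Z$ be a Galois closure of $\pi_Y$. The maps $Z\rat\p^m$ conjugate to $h$ all pull $\G$ back to the same foliation. By Proposition \ref{p:rig} they coincide. Hence $h=h_0\circ\pi_Y$ for some $h_0\colon X_0\rat\p^m$, and $\fa_0=h_0^*\G$. The map $f=h_0\circ\pi$ has the required properties. It is unique by Proposition \ref{p:rig}. \qed

\section{Foliations with a conic singularity}\label{s:4}

\begin{proof}[Proof of Theorem \ref{B}]
Let $m=q+1$. Let $z$, $S$ and $\eta$ be as in the definition of a conic singularity, and let $\eta_0$ be the first non-zero jet of $\eta|_S$, with coefficients of degree $e$. Fix $M>e+q+1$. Choose algebraic \'etale coordinates $(x_0,\dots,x_m,w)$ at $z$ in which $S$ is a graph $w=O(|x|^M)$. The birational substitution
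\[
x=u\,(1,\hat x),\qquad w=u^M\hat w
\]
defines, by base change, a birational model of $X$. It contains $Y=\{u=\hat w=0\}\simeq\A^m$, lying over $z$. The radial field annihilates $\eta_0$. So the pull-back of $\eta$ is $u^{e+q}\hat\eta$, where $\hat\eta$ is holomorphic along $Y$ and $\hat\eta|_Y=\eta_0|_{x_0=1}$. Thus $Y$ is generically transverse to the foliation, which induces $\G$ on it. Now apply Theorem \ref{A}, with $h$ the identity.
\end{proof}

\begin{cor}
If a foliation of codimension $\ge2$ on a projective manifold has conic singularities of generic types $\G_1$ and $\G_2$, of degrees $\ge2$, then $\G_1$ and $\G_2$ are projectively equivalent.
\end{cor}

\begin{proof}
When $h$ is birational, so is the map $h_0$ of \S\ref{ss:34}. Hence both $\G_i$ are birational to $\fa_0$, and Lemma \ref{l:gen} applies.
\end{proof}

\begin{cor}
Let $\mathcal Z$ be an irreducible component of $\fol(\Theta;k,n)$, with $n-k\ge2$. Suppose that some element of $\mathcal Z$ has a conic NGK singularity of generic type and of degree $d\ge2$. Then the general element of $\mathcal Z$ is a rational pull-back of a foliation by curves of degree $d$ on $\p^{n-k+1}$.
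\end{cor}

\begin{proof}
As in \S\ref{ss:21}, we may conjugate by $\mathrm{Aut}(\C)$ so that the type lies in the open dense set $\mathcal M'(d)$ of \cite{CL}. By a theorem of Lins Neto (see \cite[Theorem 2.16 and Corollary 2.17]{CL}), the singularity then persists in holomorphic families, and its type varies holomorphically. Apply this on a ball in a desingularization of $\mathcal Z$. The type is generic at the centre, hence outside a countable union of proper analytic subsets, and there Theorem \ref{B} applies. The pull-backs in question form a countable union of constructible subsets of $\mathcal Z$. By Baire's theorem one of these subsets is Zariski dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cex}]
Fix a transcendental number $\alpha$. On $\C^3$, let $R$ be the radial field, and put
\[
Z=\sum_{\mathrm{cyclic}}\bigl(x(x^3-2y^3-2z^3)+3\alpha y^2z^2\bigr)\pa_x,\qquad P=(x^3-y^3)(y^3-z^3)(z^3-x^3).
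\]
The form $\eta=i_Ri_Z\,dx\wedge dy\wedge dz$ defines a member $\G_\alpha$ of Lins Neto's pencil of degree four. We use the following facts from \cite{LN}; see also \cite[\S\S1--2]{GMMP}. The nine lines of $P=0$ are the only invariant algebraic curves of $\G_\alpha$. They meet only at twelve triple points, and these are radial singularities.

We have $\Div Z=0$ and $Z(P)=0$, so $\eta/P^{2/3}$ is closed. This form is homogeneous of degree zero, and it defines a rational $1$-form on the triple cover $S$ of $\p^2$ given by $w^3=P$. After the twelve points are blown up, the cover becomes smooth and the form is holomorphic. Indeed the branch lines are invariant, and $\eta$ and $P^{2/3}$ both vanish to order two on the exceptional curves.

Consider
\[
\Omega=(1+P)\,\eta+dP .
\]
On the threefold $\{w^3=P\}\subset\C^4$ we have
\[
\frac{\Omega}{(1+w^3)\,w^2}=\frac\eta{w^2}+\frac{3\,dw}{1+w^3},
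\]
which is closed. So $\Omega$ defines a foliation $\fa$ on $\p^3$. The first non-zero jet of $\Omega$ at the origin is $\eta$, and that of $d\Omega$ is $6\,i_Z\,dx\wedge dy\wedge dz$. The field $Z$ vanishes only at the origin, since this is already true for $\alpha=0$. So the origin is a conic NGK singularity of type $\G_\alpha$.

If $\fa$ were a pull-back from a surface, an algebraic curve tangent to $\fa$ would pass through a general point. Lift it to the threefold and take its smooth projective model. There $3\,dw/(1+w^3)=-\eta/w^2$ is holomorphic, because it is pulled back from $S$. Hence $w$ is a non-zero constant on the curve, and $\eta$ vanishes on it. Its projection to $\p^2$ is then an invariant algebraic curve of $\G_\alpha$ which is not contained in $P=0$. This is a contradiction.
\end{proof}

The type in this example is very special, and the codimension is one. Our results leave the following questions open.

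\begin{prob}
Do Theorems \ref{A} and \ref{B} hold for every $\G$ with hyperbolic singularities and without proper invariant subvarieties of positive dimension?
\end{prob}

\begin{prob}
Is there a foliation of codimension $\ge2$ on $\p^n$ which has a conic NGK singularity, necessarily of non-generic type, and is not a pull-back of a foliation by curves?
\end{prob}

\end{document}
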